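# Sharp asymptotics for the rank of the root in random recursive trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coll Josifov, Devroye and Lugosi bounded the rank of the root of a random recursive tree under five centrality measures. We obtain sharp asymptotics for all five. For Jordan and betweenness centrality, the rank exceeds $K$ with probability $1/K+O(K^{-2}+n^{-1})$. The expected rank is $\exp((2+o(1))\sqrt{\log n/\log\log n})$ for closeness and $2\sqrt{n/\pi}+O(\log n)$ for degree. The smallest confidence set for the root at error $\varepsilon=e^{-\ell}$, which is given by rumor centrality, has size asymptotic to $\frac{e^2}{2\sqrt\pi}\ell^{-1/4}e^{2\sqrt\ell}$. Previously only the order of magnitude of its logarithm was known.

## 1. Introduction

Let $T_n$ be the uniform random recursive tree: vertex $1$ is the root, and each $j\in\{2,\dots,n\}$ independently chooses a uniform parent in $[j-1]$. Equivalently, $T_n$ is a uniform increasing tree on $[n]$. Following [6], we consider five scores of a vertex $v$.

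- **Jordan (J):** the largest component size of $T_n-v$.
- **Betweenness (B):** the sum $B(v)$ of the squared component sizes of $T_n-v$. This gives the same ranking as counting the paths through $v$.
- **Rumor (rum):** the product $\varphi(v)$, over $u\ne v$, of the size of the subtree of $u$ when the tree is rooted at $v$.
- **Closeness (C):** the sum of the distances from $v$ to all vertices.
- **Degree (D):** the degree of $v$.

Smaller scores are more central, except for degree. The *rank of the root* $R_n$ is the number of vertices, including the root, that are at least as central as the root. This is the tie-breaking convention of [6]. The size of the associated confidence set is
$$K(\varepsilon)=\min\Big\{K:\limsup_{n\to\infty}\mathbb P(R_n>K)\le\varepsilon\Big\}.$$
Superscripts indicate the score. Logarithms are natural and all implied constants are absolute.

### Best previous results

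*Jordan and betweenness.* Coll Josifov, Devroye and Lugosi [6, Theorem 9 and §4] proved $\mathbb P(R_n>K)=O(1/K)$ for both scores. For the Jordan score this removed a logarithm from a bound of Bubeck, Devroye and Lugosi [3]. They deduced $\mathbb ER_n=\Theta(\log n)$, the bound $66/\varepsilon$ for $K^{\rm J}(\varepsilon)$, and $K^{\rm B}(\varepsilon)=O(1/\varepsilon)$. Bäumler, Briend and Jorritsma [2] have since proved tail bounds for the Jordan rank of every vertex, again up to constant factors.

*Rumor.* Crane and Xu [5] showed that rumor centrality gives optimal confidence sets. The lower bound of [3] and the upper bound of Addario-Berry, Fontaine, Khanfir, Langevin and Têtu [1] give $K^{\rm rum}(\varepsilon)=\exp(\Theta(\sqrt{\log(1/\varepsilon)}))$. The constants in the two exponents do not match.

*Closeness and degree.* It is shown in [6] that $\mathbb ER_n^{\rm C}\ge\exp(c(\log n)^{1/3})$. The same paper deduces $\mathbb ER_n^{\rm D}\ge n^{1-\log2-o(1)}$ from work of Eslava, López and Ortiz. It gives no upper bound for either mean.

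### New results

**Theorem 1 (Jordan and betweenness).** For both scores, uniformly in $1\le K\le n$,
$$\mathbb P(R_n>K)=\frac1K+O\Big(\frac1{K^2}+\frac1n\Big).$$
Consequently $K(\varepsilon)=1/\varepsilon+O(1)$ and $\mathbb ER_n=\log n+O(1)$. Moreover,
$$\mathbb ER_n^{\rm J}=1+\sum_{1\le m\le n/2}\frac1m .$$

**Theorem 2 (rumor centrality and optimal root finding).** There is a constant $C$ such that the following holds for all small $\varepsilon>0$. Put
$$\ell=\log\frac1\varepsilon,\qquad \kappa(\varepsilon)=\frac{e^2}{2\sqrt\pi}\,\frac{e^{2\sqrt\ell}}{\ell^{1/4}},\qquad \delta=\frac{C\log^2\ell}{\sqrt\ell}.$$

(a) If $K\ge(1+\delta)\kappa(\varepsilon)$, then $\mathbb P(R_n^{\rm rum}>K)\le\varepsilon$ for every $n$.

(b) If $K\le(1-\delta)\kappa(\varepsilon)$, then for all large $n$, every rule that selects at most $K$ vertices from a uniformly relabelled copy of $T_n$ misses the root with probability greater than $\varepsilon$.

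In particular, $K^{\rm rum}(\varepsilon)\sim\kappa(\varepsilon)$ as $\varepsilon\to0$.

**Theorem 3 (closeness).** Let
$$\Psi(x)=\min_{\theta\ge0}\,e^{-\theta}\Big(x+\int_0^{2\theta}\frac{e^u-1}{u}\,du\Big).$$
Then
$$\log\mathbb ER_n^{\rm C}=\Psi(\log n)+O(\log\log n)=(2+o(1))\sqrt{\frac{\log n}{\log\log n}}.$$

**Theorem 4 (degree).** $\mathbb ER_n^{\rm D}=2\sqrt{n/\pi}+O(\log n)$.

## 2. Tools

Let $s_v$ be the size of the subtree of $v$ in $T_n$, rooted at $1$. The subtrees of the children of the root are called *branches*.

We use the classical bijection between increasing trees and permutations, applied to subtree counts by Devroye [7]. Take independent uniform variables $U_1,\dots,U_{n-1}$. Attach position $i$ to the nearest position on its left with a smaller value, or to the root if there is none. Labelling the positions $2,\dots,n$ in increasing order of value gives $T_n$.

In this representation, the subtree of position $i$ consists of $i$ and the run of larger values immediately following it. The branch sizes are distributed as the cycle lengths of a uniform permutation of $n-1$ elements. So the expected number of branches of size $s\le n-1$ is $1/s$.

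Define
$$A(v)=\{s_u: u\ne1\text{ lies on the path from }1\text{ to }v\},\qquad w(A)=\prod_{s\in A}\frac1s .$$
Sizes strictly decrease along the path, so $|A(v)|$ is the depth of $v$.

**Lemma 5.** For $A\subseteq[n-1]$, the expected number of vertices $v$ of $T_n$ with $A(v)=A$ is $w(A)$.

*Proof.* This is clear for $A=\varnothing$. Otherwise let $s=\max A$. There are on average $1/s$ branches of size $s$. Given their vertex sets, the branches are uniform increasing trees. Apply induction to $A\setminus\{s\}\subseteq[s-1]$. ∎

The next lemma is the key to Theorem 2. The device of bounding a high moment one factor at a time is familiar from upper tails of subgraph counts [8].

**Lemma 6.** Let $\mathcal F$ be a family of subsets of $[n-1]$, each of size at most $h$, that is closed under taking subsets. Let $N=\#\{v\in T_n:A(v)\in\mathcal F\}$. Suppose that $\alpha,\beta\ge0$ and
$$\mu(d):=\sum_{A\in\mathcal F,\ A\subseteq[d-1]}w(A)\le\alpha+\beta d\qquad(1\le d\le n).$$
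Then $\mathbb EN^p\le(\alpha(ph+1)+\beta n)^p$ for every integer $p\ge1$.

*Proof.* Fix $0\le j<p$ and $v_1,\dots,v_j\in[n]$. Let $\tau$ be the union of the root and the paths from it to $v_1,\dots,v_j$. Deleting the edges of $\tau$ leaves components $C_u$, $u\in\tau$, where $u$ is the smallest label of $C_u$.

Condition on $\tau$ and on the vertex sets of these components. Every choice of increasing trees on these sets produces exactly one increasing tree on $[n]$ with the given data. Hence the components are conditionally uniform increasing trees. The data also determine $s_u$ for all $u\in\tau$. They therefore determine the event $E=\{A(v_1),\dots,A(v_j)\in\mathcal F\}$, on which $|\tau|\le ph+1$.

The whole subtree of a vertex of $C_u\setminus\{u\}$ lies in $C_u$. Thus, for $v\in C_u$, the set $A(v)$ contains the corresponding set computed in the rooted tree $C_u$. Since $\mathcal F$ is closed under subsets, Lemma 5 shows that on $E$ the conditional mean of $N$ is at most
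$$\sum_{u\in\tau}\mu(|C_u|)\le\alpha(ph+1)+\beta n .$$
Multiply by $\mathbf 1_E$, take expectations and sum over $v_1,\dots,v_j$. This gives $\mathbb EN^{j+1}\le(\alpha(ph+1)+\beta n)\,\mathbb EN^j$. ∎

Finally, we use the nonuniform Berry–Esseen bound of Chen and Shao [4, Theorem 2.6]. Let $X_1,\dots,X_q$ be a centred 1-dependent sequence whose sum has variance $V>0$, and let $\Phi$ be the standard normal distribution function. Then, for all real $z$,
$$\Big|\mathbb P\Big(\sum_i X_i\le z\sqrt V\Big)-\Phi(z)\Big|\le\frac{C\sum_i\mathbb E|X_i|^3}{V^{3/2}(1+|z|)^3}.\tag{1}$$
By taking limits, the same holds with "$<$" in the event.

## 3. Proof of Theorem 1

### 3.1 Counting large subtrees

Let $Z(d,m)$ be the number of vertices of $T_d$ with $s_v\ge m$. It is nondecreasing in $d$ and nonincreasing in $m$. For $1\le m\le d$, the permutation representation gives
$$Z(d,m)\overset{\rm d}=1+\sum_{i=1}^{d-m}\xi_i,\qquad \xi_i=\mathbf 1\{U_i=\min(U_i,\dots,U_{i+m-1})\}.$$
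Hence
$$\mathbb EZ(d,m)=\frac dm,\qquad \mathbb E\#\{v\in T_d:s_v=s\}=\frac d{s(s+1)}\quad(1\le s<d).\tag{2}$$

**Lemma 7.** Suppose that the integer $k$ and the ratio $b=d/k$ both exceed a sufficiently large constant. Then:

(i) $\mathbb P(Z(d,m)\ge k)=O(k^{-2})$ for $m\ge3b/2$.

(ii) $\sum_{1\le m\le r}\mathbb P(Z(d,m)\ge k)=b+O(1+b/k)$ for $3b/2\le r\le5b$.

*Proof.* Let $i_1<\dots<i_q<i_1+m$. All the $\xi_{i_j}$ equal $1$ exactly when each $U_{i_j}$ is the minimum of $U_{i_j},\dots,U_{i_q+m-1}$. By independence of records, this has probability
$$\prod_{j=1}^q\frac1{i_q+m-i_j}\le m^{-q}.\tag{3}$$
Group the $\xi_i$ into consecutive blocks of length $m$, the last possibly shorter. There are at most $d/m$ blocks. The block sums are 1-dependent, and by (3) their factorial moments are at most $1$.

Now let $m$ lie in the window $[b/2,3b/2]$. By (3), $\operatorname{Cov}(\xi_i,\xi_{i+j})=-j/(m^2(m+j))$ for $1\le j<m$. The covariance is zero for $j\ge m$. With $\sigma^2=2\log2-1>0$, we obtain
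$$V_m:=\operatorname{Var}Z(d,m)=\frac{d-m}m\Big(1-\frac1m-\frac2m\sum_{j=1}^{m-1}\frac j{m+j}\Big)+O(1)=\frac dm\Big(\sigma^2+O\Big(\frac1b+\frac1k\Big)\Big).$$
Put $x_m=(d/m-k)/\sqrt{V_m}$ and $z_m=\sqrt k\,(b-m)/(\sigma b)$. Then
$$x_m=z_m\sqrt{b/m}\,\big(1+O(1/b+1/k)\big).$$
The factor multiplying $z_m$ lies in $[1/2,2]$, and $\sqrt{b/m}=1+O(|z_m|/\sqrt k)$. By (1),
$$\mathbb P(Z(d,m)\ge k)=\Phi(x_m)+O\big(k^{-1/2}(1+|z_m|)^{-3}\big).\tag{4}$$
By the mean value theorem,
$$\Phi(x_m)=\Phi(z_m)+O\big((k^{-1/2}+b^{-1})(1+|z_m|)^{-3}\big).\tag{5}$$

At the first and last integers of the window, $|z_m|$ has order $\sqrt k$. So (4) and monotonicity in $m$ give (i). They also give $\mathbb P(Z(d,m)\ge k)=1-O(k^{-2})$ for $m<b/2$. The terms of (ii) outside the window therefore sum to $b/2+O(1+b/k^2)$.

Inside the window, $\Phi(z_m)$ is monotone and bounded, so its sum is within $O(1)$ of the corresponding integral. That integral is $b/2$, because $\Phi(z)+\Phi(-z)=1$. Finally, $\sum_m(1+|z_m|)^{-3}=O(1+b/\sqrt k)$, so the errors in (4) and (5) sum to $O(1+b/k)$. ∎

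### 3.2 Reducing the ranks to subtree counts

Assume $n\ge2$, and write the size of the largest branch as $n-M$. For $m\le n/2$ there is at most one branch of size $n-m$, and any such branch is the largest. Hence
$$\mathbb P(M=m)=\frac1{n-m}\qquad(1\le m\le n/2).\tag{6}$$
Given $M=m\le n/2$, the largest branch is distributed as $T_{n-m}$ and the rest of the tree as $T_m$. Let $Z'(j)$ count the vertices of the largest branch with $s_v\ge j$.

**Jordan.** The root has score $n-M$. For $v\ne1$, every child of $v$ has subtree size less than $n-M$. So $v$ is at least as central as the root if and only if $s_v\ge M$.

Thus $R_n^{\rm J}=1$ if $M>n/2$, and $R_n^{\rm J}=1+Z'(M)$ otherwise. By (2) and (6),
$$\mathbb ER_n^{\rm J}=1+\sum_{m\le n/2}\frac1{n-m}\cdot\frac{n-m}m,$$
which is the exact formula.

**Betweenness.** For $v\neq1$,
$$(n-s_v)^2\le B(v)\le(n-s_v)^2+s_v^2 .$$
Also $B(1)\le n(n-M)\le(n-M/2)^2$. So, for both scores,
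$$R_n\le\#\{v:s_v\ge M/2\}.\tag{7}$$

Now condition on $M=m\le n/100$ and put $\gamma=m^2/n$. We have $(n-m)^2\le B(1)\le(n-m)^2+m^2$. There are two comparisons.

- If $s_v<m-\gamma$, then $B(v)>(n-m)^2+2(n-m)\gamma\ge B(1)$.
- If $m+\gamma\le s_v\le n-m-\gamma$, then by convexity
$$B(v)\le(n-m)^2+m^2-2\gamma(n-2m-\gamma)\le(n-m)^2\le B(1).$$

Call a vertex *exceptional* if it lies in the largest branch and $n-m-\gamma<s_v\le n-m-1$, or if it lies outside that branch and $m-\gamma\le s_v\le m-1$. Each of these ranges contains at most $\gamma$ integers. By (2), the conditional mean number of exceptional vertices is $O(\gamma/n+\gamma/m)=O(m/n)$.

Consequently, for both scores and any integer $\Delta\ge\gamma$, with conditional probability $1-O(m/n)$,
$$Z'(m+\Delta)\le R_n\le1+Z'(m-\Delta).\tag{8}$$
In the lower bound, the root compensates for the top vertex of the largest branch.

### 3.3 Summation

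Put $a=n/K$. First suppose that $K$ and $a$ are both at least a large constant $c_1$. By (7) and Lemma 7(i),
$$\mathbb P(R_n>K,\ M>4a)\le\mathbb P\big(Z(n,\lceil2a\rceil)\ge K\big)=O(K^{-2}).$$
For $m\le4a$, use (8) with $\Delta=\lceil16a/K\rceil$. By (6), its total failure probability is $\sum_{m\le4a}O(m/n^2)=O(K^{-2})$. Monotonicity of $Z$ in $d$ now gives
$$\mathbb P(R_n>K)\le\frac1{n-4a}\sum_{1\le m\le4a}\mathbb P\big(Z(n,m-\Delta)\ge K\big)+O(K^{-2}),$$
$$\mathbb P(R_n>K)\ge\frac1n\sum_{1\le m\le4a}\mathbb P\big(Z(n-\lfloor4a\rfloor,m+\Delta)\ge K+1\big)-O(K^{-2}).$$
Removing the shift by $\Delta$ changes each sum by at most $\Delta$. In both sums Lemma 7(ii) applies with $b=a(1+O(1/K))$, so each equals $a+O(1+a/K)$. This proves the tail estimate in this range.

For $K<c_1$, or for bounded $n$, the estimate is trivial. For $K>n/c_1$, it follows from
$$\mathbb P(R_n>K)\le\mathbb P(R_n>\lfloor n/c_1\rfloor)=O(1/n).$$
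Summing over $K<n$ gives $\mathbb ER_n=\log n+O(1)$. Letting $n\to\infty$ and inverting gives $K(\varepsilon)=1/\varepsilon+O(1)$. ∎

## 4. Proof of Theorem 2

### 4.1 Rerooting at a centroid

A *centroid* is a vertex whose removal leaves components of size at most $n/2$. Every tree has one or two. Let $\mathcal C$ be the event that the root is a centroid. By (6),
$$\mathbb P(\mathcal C)=1-\sum_{n/2<s<n}\frac1s\longrightarrow1-\log2>0.3 .$$

Define
$$g(x)=\max\Big(0,\log\frac{1-x}x\Big),\qquad G(A)=\sum_{s\in A}g(s/n),\qquad S(v)=G(A(v)).$$
Moving from a parent to its child $v$ multiplies $\varphi$ by $(n-s_v)/s_v$. Hence $\varphi(v)/\varphi(1)=e^{S(v)}$ on $\mathcal C$.

Let $\widetilde T$ be a uniformly relabelled copy of $T_n$. Write $\tilde v$ for the new label of $v$, and $\rho$ for the new label of the root. A tree $t$ on $[n]$ rooted at $v$ has $(n-1)!/\varphi_t(v)$ increasing labellings, by the hook length formula. Therefore
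$$\mathbb P(\widetilde T=t,\ \rho=v)=\frac1{n!\,\varphi_t(v)}.$$
This is the known likelihood interpretation of rumor centrality [3, 5, 9].

For any function $f\ge0$, it follows that
$$Q(f):=\mathbb E\Big[\mathbf 1_{\mathcal C}\sum_vf(\widetilde T,\tilde v)e^{-S(v)}\Big]=\sum_t\#\{\text{centroids of }t\}\sum_v\frac{f(t,v)}{n!\,\varphi_t(v)}.$$
In particular,
$$\tfrac12Q(f)\le\mathbb Ef(\widetilde T,\rho)\le Q(f).\tag{9}$$

### 4.2 Counting vertices with $S(v)\le L$

Let $L$ be large and put $\eta=(\log L)^2/\sqrt L$. Define
$$\mathcal F=\{A\subseteq[n-1]:G(A)\le L,\ |A|\le L\}.$$
Since $g\ge0$, this family is closed under subsets. Let $N$ and $\mu$ be as in Lemma 6. Let $N'$ count the vertices with $S(v)\le L$ and depth greater than $L$.

We have $e^{-g(x)}\le2x$. For $0<\theta\le1$ and $z>0$, Lemma 5 therefore gives
$$\mathbb E\sum_vz^{|A(v)|}e^{-\theta S(v)}\le\exp\Big(z\sum_{s<n}\frac{(2s/n)^\theta}s\Big)\le\exp(z2^\theta/\theta).$$
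Take first $(z,\theta)=(1,L^{-1/2})$, using $2^\theta\le1+\theta$, and then $(z,\theta)=(e^3,1)$. This yields
$$\mathbb E\sum_{v:S(v)>L}e^{-S(v)}\le e^{-L+2\sqrt L+1},\qquad \mathbb EN'=O(e^{-2L}).\tag{10}$$

The papers [1, 3] bound related counts by the Hardy–Ramanujan partition formula. We use instead the function
$$I(x)=\sum_{k\ge0}\frac{x^k}{k!^2}=\frac{e^{2\sqrt x}}{2\sqrt\pi\,x^{1/4}}\big(1+O(x^{-1/2})\big).\tag{11}$$
The estimate is the standard asymptotic formula for the Bessel function $I_0(2\sqrt x)$. The $k$th term of the series is the volume of $\{0\le u_1<\dots<u_k:\sum u_i\le x\}$.

**Lemma 8.** Let $y=L^{-5}$. Uniformly in $1\le d\le n$,
$$\mu(d)\le(1+O(\eta))\,I(L)\,(y+d/n).$$
Moreover, $\liminf_{n\to\infty}\mathbb EN\ge I(L)-1$.

*Proof.* Let $b=\lfloor yn\rfloor$, and let $\mu_0$ be the sum of $w(A)$ over all $A\in\mathcal F$ with $A\subseteq[b]$. Dropping every constraint on elements larger than $b$ gives
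$$\mu(d)\le\mu_0\prod_{b<s<d}\Big(1+\frac1s\Big)\le\mu_0\Big(1+\frac d{yn}\Big).$$
For the first claim it suffices to prove $\mu_0\le(1+O(\eta))\,yI(L)$.

Put $t=\log(1/y)=5\log L$. The intervals
$$J_s=\big[\log(n/s),\ \log(n/s)+1/s\big),\qquad 1\le s\le b,$$
are disjoint and lie in $[t,\infty)$. To each $A$ counted by $\mu_0$, associate the box $\prod_{s\in A}J_s$, with coordinates in increasing order. Its volume is $w(A)$, and different sets give disjoint boxes.

For $x\le1/2$ we have $\log(1/x)\le g(x)+2x$. So the coordinate sum on each box is at most
$$G(A)+2y|A|+\sum_{s\in A}\frac1s\le L+2yL+1+\log L\le L+t .$$

Let $q=\lceil3t\rceil$. Prepend to each point of each box an increasing sequence of $j\le q$ coordinates from $[0,t)$. The result is an increasing nonnegative sequence with sum at most $L+(q+1)t$, and no sequence arises twice. Comparing volumes in each dimension and summing gives
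$$\mu_0\sum_{j\le q}\frac{t^j}{j!}\le I\big(L+(q+1)t\big)=(1+O(\eta))I(L),$$
where the last step uses (11). Since $\sum_{j>q}t^j/j!\le e^{-q}e^{et}\le1$, the sum on the left is at least $1/y-1$. This proves the first claim.

For the second, use $g(x)\le\log(1/x)$. For fixed $k\le L$, the sum of $w(A)$ over the $k$-sets with $\sum_{s\in A}\log(n/s)\le L$ is a Riemann sum. As $n\to\infty$ it converges to
$$\int_{1>x_1>\dots>x_k>0}\mathbf 1\Big\{\sum_i\log\frac1{x_i}\le L\Big\}\prod_i\frac{dx_i}{x_i}=\frac{L^k}{k!^2}.$$
The integrand is bounded, since every $x_i\ge e^{-L}$ on its support. Finally, $\sum_{k>L}L^k/k!^2\le e^L/\lfloor L\rfloor!\le1$ for large $L$. ∎

Apply Lemma 6 with $h=L$ and $p=\lceil L^3\rceil$. Since $y(pL+1)=O(1/L)$, Lemma 8 gives
$$(\mathbb EN^p)^{1/p}\le(1+O(\eta))I(L).$$
We can therefore choose an integer $K_+=(1+O(\eta))I(L)$, independent of $n$, with $(\mathbb EN^p)^{1/p}\le e^{-1/L}K_+$. Then, for every $n$,
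$$\mathbb E\big[N\mathbf 1\{N>K_+\}\big]\le K_+^{1-p}\,\mathbb EN^p\le K_+e^{-L^2}.\tag{12}$$

### 4.3 The upper bound

Let $f(t,v)$ indicate that more than $K_+$ vertices $u$ satisfy $\varphi_t(u)\le\varphi_t(v)$. On $\mathcal C$, a vertex with $S(v)\le L$ can have $f=1$ only if $N+N'>K_+$. Also
$$(N+N')\mathbf 1\{N+N'>K_+\}\le N\mathbf 1\{N>K_+\}+(K_++1)N'.$$
By (9), (10) and (12), for every $n$,
$$\mathbb P(R_n^{\rm rum}>K_+)\le e^{-L+2\sqrt L+1}+K_+e^{-L^2}+O(K_+e^{-2L})\le e^{-L+2\sqrt L+2}.\tag{13}$$

### 4.4 The lower bound

Fix a large $L$ and let $n$ be large. By Lemma 8 and (12), there is an absolute constant $C_1$ such that
$$\mathbb E(K_+-N)^+=K_+-\mathbb EN+\mathbb E(N-K_+)^+\le C_1\eta I(L).$$
By Markov's inequality, $N\ge K_+-10C_1\eta I(L)$ with probability at least $0.9$. This event and $\mathcal C$ hold together with probability at least $1/5$. Put
$$K_-=K_+-10(C_1+1)\eta I(L)=(1+O(\eta))I(L).$$

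Consider a rule that selects at most $K_-$ vertices. By averaging, we may assume it is deterministic. Let $f(t,v)$ indicate that $v$ is not selected from $t$. On the joint event above, at least $10\eta I(L)$ unselected vertices have $S(v)\le L$. By (9) and (11), the rule misses the root with probability at least
$$\tfrac12\cdot\tfrac15\cdot10\,\eta I(L)e^{-L}>L^{-1}e^{-L+2\sqrt L}.\tag{14}$$

### 4.5 Choosing $L$

For (a), use (13) with $L-2\sqrt L-2=\ell$. For (b), use (14) with $L-2\sqrt L+\log L=\ell$. In both cases $(\sqrt L-1)^2=\ell+O(\log\ell)$, so
$$\sqrt L=\sqrt\ell+1+O\big(\ell^{-1/2}\log\ell\big).$$
By (11), $I(L)=\kappa(\varepsilon)(1+O(\ell^{-1/2}\log\ell))$. Since $\eta=O(\ell^{-1/2}\log^2\ell)$, both parts follow. ∎

## 5. Proof of Theorem 3

Moving from a parent to its child $v$ changes the sum of distances by $n-2s_v$. Put $a_s=2s/n-1$. By Lemma 5,
$$\mathbb ER_n^{\rm C}=\sum_{A\subseteq[n-1]}w(A)\,\mathbf 1\Big\{\sum_{s\in A}a_s\ge0\Big\}.$$

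We tilt this sum exponentially. For $\theta\ge0$, let
$$q_s=e^{\theta a_s}/s,\qquad \Lambda(\theta)=\sum_{s<n}\log(1+q_s).$$
Let $W=\sum_{s<n}a_sY_s$, where the $Y_s$ are independent Bernoulli variables with means $q_s/(1+q_s)$. Then
$$\mathbb ER_n^{\rm C}=e^{\Lambda(\theta)}\,\mathbb E\big[e^{-\theta W}\mathbf 1\{W\ge0\}\big],\qquad \mathbb EW=\Lambda'(\theta).\tag{15}$$

**Estimating $\Lambda$.** Write $x=\log n$, and let $F(\theta)$ be the function minimized in the definition of $\Psi(x)$. Suppose $0\le\theta\le\log x$. Then $q_s\le1/s$ for $s\le n/2$, and $q_s\le2x/n$ for $s>n/2$. So $q_s\le1$ and $\sum q_s^2=O(1)$. Hence
$$\Lambda(\theta)=\sum_{s<n} q_s+O(1)=e^{-\theta}\Big(\sum_{s<n}\frac1s+\sum_{s<n}\frac{e^{2\theta s/n}-1}s\Big)+O(1)=F(\theta)+O(1).\tag{16}$$
The last sum is a Riemann sum of the increasing function $(e^{2\theta u}-1)/u$. This function is at most $x^2$ on $(0,1]$, so the error in replacing the sum by the integral is $O(x^2/n)$.

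**Minimizing $F$.** We have $F(\theta)=xe^{-\theta}+(1+o(1))e^\theta/(2\theta)$ as $\theta\to\infty$. At $\theta=\frac12\log(x\log x)$ this equals $(2+o(1))\sqrt{x/\log x}$.

Conversely, if $F(\theta)\le\sqrt x$, then bounding each of the two terms by $\sqrt x$ forces $2\theta\sim\log x$. The arithmetic–geometric mean inequality then gives $F(\theta)\ge(2+o(1))\sqrt{x/\log x}$. Thus
$$\Psi(x)\sim2\sqrt{x/\log x}.$$

From now on let $\theta$ minimize $\Lambda$ on $[0,\log x]$. By (16) and the preceding argument, $\Lambda(\theta)=\Psi(x)+O(1)$ and $2\theta\sim\log x$. The minimum is interior, so $\mathbb EW=0$. Equation (15) gives at once $\log\mathbb ER_n^{\rm C}\le\Psi(x)+O(1)$.

**The lower bound.** The variance of $W$ is $V=\sum a_s^2q_s/(1+q_s)^2$. For large $n$ and an absolute constant $c>0$,
$$ce^{\theta/2}\le\frac1{16}\sum_{3n/4\le s<n}q_s\le V\le\sum_{s<n}q_s\le\sqrt x .$$
In particular $V\to\infty$. The centred summands of $W$ are bounded by $1$, so their third absolute moments sum to at most $V$. By (1), for a sufficiently large constant $c_2$ and large $n$,
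$$\mathbb P(0\le W\le c_2)\ge\Phi(c_2/\sqrt V)-\tfrac12-\frac{2C}{\sqrt V}\ge V^{-1/2}.$$
Then (15) gives
$$\log\mathbb ER_n^{\rm C}\ge\Lambda(\theta)-c_2\theta-\tfrac12\log V=\Psi(x)-O(\log x).\qquad∎$$

## 6. Proof of Theorem 4

Let $y_n(k)$ be the expected number of vertices of $T_n$ with at least $k$ children. Then $y_n(0)=n$, and for $k\ge1$,
$$y_1(k)=0,\qquad y_{n+1}(k)=\Big(1-\frac1n\Big)y_n(k)+\frac1n\,y_n(k-1).$$
The array $n2^{-k}$ satisfies the same recursion and agrees with $y_n(k)$ at $k=0$. The recursion is a convex combination, so induction gives
$$|y_n(k)-n2^{-k}|\le1\qquad(n\ge1,\ k\ge0).\tag{17}$$

Construct $T_n$ as follows. Take a random recursive tree $T'$ on $\{2,\dots,n\}$ and attach vertex $2$ to vertex $1$. Independently for each $j\ge3$, with probability $1/(j-1)$, replace the parent of $j$ by vertex $1$. The resulting parents are independent and uniform, as required.

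The degree $D$ of the root is independent of $T'$ and has mean $O(\log n)$. Moreover,
$$\mathbb E2^{-D}=\prod_{j=1}^{n-1}\Big(1-\frac1{2j}\Big)=\binom{2n-2}{n-1}4^{-(n-1)}=\frac{1+O(1/n)}{\sqrt{\pi n}}.$$

The rank $R_n^{\rm D}$ is one plus the number of non-root vertices with at least $D-1$ children. At most $D-1$ vertices of $T'$ have different numbers of children in $T'$ and in $T_n$. By independence and (17),
$$\mathbb ER_n^{\rm D}=\mathbb E\,y_{n-1}(D-1)+O(\log n)=2(n-1)\,\mathbb E2^{-D}+O(\log n)=2\sqrt{n/\pi}+O(\log n).\qquad∎$$
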